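\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma*}{Lemma}
\DeclareMathOperator{\conv}{conv}

\title{Toughness of Delaunay Triangulations from a Random Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dillencourt proved that the Delaunay triangulation of a planar point set in general position is $1$-tough. We prove this directly from the empty-disk definition, by choosing a random direction and looking at the highest point of each component. The proof uses no induction, auxiliary triangulation, Euler's formula or planarity. It works in every dimension, and it shows that the graph of every polytope inscribed in a sphere is $1$-tough.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane in general position: no three on a line and no four on a circle. A \emph{witness} for two distinct points $p,q\in P$ is a closed disk that has $p$ and $q$ on its boundary and contains no other point of $P$. The \emph{Delaunay triangulation} $T$ is the graph on $P$ whose edges are the pairs that have a witness.

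\begin{theorem}[Dillencourt \cite{Dil}]\label{thm:main}
For every nonempty $S\subseteq P$, the graph $T-S$ has at most $|S|$ components.
\end{theorem}

\paragraph{Previous proofs.}
The simplest proof we know of is due to Biniaz \cite{Bin}, who greatly shortened Dillencourt's argument. It has three stages.
\begin{enumerate}
\item An independent set contains at most half of the vertices. To show this, one adds two points, triangulates again, deletes the independent set, classifies the resulting faces, and double counts angles using Euler's formula.
\item Two vertices on the boundary of a disk are joined by a Delaunay path inside the disk. This is proved by induction.
\item One forms a third Delaunay triangulation, on $S$ and one representative of each component. By the second stage the representatives are independent in it, and the first stage applies.
\end{enumerate}
Another route starts from Rivin's inequalities for the dihedral angles of ideal hyperbolic polyhedra \cite{Riv96,Riv03}; see Dillencourt and Smith \cite{DS}. There the geometric work lies in Rivin's inequalities.

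Dillencourt \cite{Dil} also proved that the graphs of inscribed $3$-polytopes are $1$-tough. In higher dimensions, Gr\"unbaum and Jucovi\v{c} \cite{GJ} extended an argument of Steinitz \cite{Ste} to show that an independent set of an inscribed polytope has at most half of the vertices. Padrol and Ziegler \cite[Section~2]{PZ} noted that $1$-toughness had not been generalized to higher dimensions.

\paragraph{What is new.}
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} by one count in the given graph. It quotes no result about Delaunay triangulations, not even that they are triangulations, and it needs none of the three stages above. Section~\ref{sec:high} shows that the same proof gives toughness and matchings for Delaunay graphs, and toughness for inscribed polytopes, in every dimension. To our knowledge these higher-dimensional results are new. Section~\ref{sec:credit} credits the earlier ideas behind the argument.

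\section{The proof}\label{sec:proof}

Note first that every side $pq$ of the convex hull of $P$ is an edge of $T$. Indeed, all other points lie strictly on one side of the line $pq$, so a large enough disk through $p$ and $q$ with its center on the other side is a witness.

Choose a direction uniformly at random and call it \emph{up}. Draw an \emph{arrow} $p\to q$ if the pair $p,q$ has a witness whose lowest point is $p$. Arrows run along edges of $T$ and go strictly upward. We ignore the finitely many directions for which two points of $P$ have the same height, or a circle through three points of $P$ has one of them as its lowest point. Call the highest point of $P$ the \emph{top}.

\begin{lemma*}
\textup{(a)} Exactly one arrow leaves each point other than the top.

\textup{(b)} The arrows $p\to q$ and $q\to p$ are equally likely.
\end{lemma*}

\begin{proof}
(a) Inflate a disk, keeping $p$ as its lowest point. It sweeps out the open half-plane above $p$. So if $p$ is not the top, the disk meets a first point $q\in P\setminus\{p\}$, and we have excluded ties. At that moment the disk is a witness for $p,q$. Earlier disks contain no second point of $P$, and later ones have $q$ in their interior, so none of them is a witness.

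(b) The arrow $p\to q$ is drawn exactly when the upward ray from $p$ passes through the center of a witness for $p,q$. The reflection in the perpendicular bisector of $pq$ fixes all these centers and swaps $p$ with $q$. So it maps the set of directions that give $p\to q$ onto the set of directions that give $q\to p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A,B\subseteq P$, let $w(A,B)$ be the expected number of arrows from $A$ to $B$, and let $h(A)$ be the probability that the top lies in $A$. By (b), $w(A,B)=w(B,A)$.

Let $K_1,\dots,K_k$ be the components of $T-S$. Unless it is the top, the highest point of $K_i$ sends an arrow to a higher neighbor. That neighbor is not in $K_i$, so it is in $S$. Hence
\begin{equation}\label{eq:cut}
w(S,K_i)=w(K_i,S)\ \ge\ 1-h(K_i).
\end{equation}
At most $|S|$ arrows start in $S$, so
\begin{equation}\label{eq:sum}
|S|\ \ge\ \sum_{i=1}^k w(S,K_i)\ \ge\ \sum_{i=1}^k\bigl(1-h(K_i)\bigr)\ =\ k-1+h(S).
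\end{equation}

It suffices to show that $|S|>k-1$. If $S$ contains a vertex of the convex hull, then $h(S)>0$ and we are done. Otherwise the sides of the hull join all hull vertices into one component $K_j$, and $h(K_j)=1$. The arrows lead from any point of $S$ to the top, which is in $K_j$, and they can enter $K_j$ only from $S$. Thus $w(S,K_j)\ge 1>1-h(K_j)$, and the second inequality in \eqref{eq:sum} is strict.
\end{proof}

\section{The same proof in every dimension}\label{sec:high}

Nothing in this section is needed for Theorem~\ref{thm:main}. Let $P$ now be any finite nonempty subset of $\mathbb R^d$, with no assumption of general position. Define witnesses as before, with closed balls in place of disks. The \emph{Delaunay graph} $D(P)$ joins the pairs that have a witness. Write $c(G)$ for the number of components of a graph $G$. An \emph{edge} of a polytope is a one-dimensional face, so a segment is its own edge.

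\begin{theorem}\label{thm:high}
\textup{(i)} For every $S\subseteq P$ we have $c(D(P)-S)\le |S|+1$.

\textup{(ii)} Suppose that no point of $P$ lies in the relative interior of an edge of $\conv P$; this holds if no three points are collinear. Then $c(D(P)-S)\le |S|$ for every nonempty $S\subseteq P$.
\end{theorem}

\begin{proof}
Choose the upward unit vector $u$ uniformly on the sphere and define arrows as before. We check that the directions to be ignored still have probability zero. Fix $p\in P$, and put $q^*=(q-p)/\|q-p\|^2$ for $q\in P\setminus\{p\}$. The ball of radius $t$ with lowest point $p$ has center $p+tu$. It contains $q$ if and only if
\[
\langle q^*,u\rangle\ \ge\ \frac1{2t},
\]
with equality exactly when $q$ is on its boundary. The vectors $q^*$ are distinct and nonzero. So, for $u$ outside finitely many hyperplanes, the numbers $\langle q^*,u\rangle$ are distinct and nonzero. Then no other point has the height of $p$, and the inflating ball never meets two new points at once.

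The proofs of the Lemma and of \eqref{eq:sum} now apply unchanged, with reflection in the bisecting hyperplane. They do not need $S$ to be nonempty. This gives (i).

For (ii), the last paragraph of the proof of Theorem~\ref{thm:main} needs two facts. First, each vertex of $\conv P$ is the top with positive probability. This holds because it is the unique highest point for a nonempty open set of directions.

Second, the vertices of $\conv P$ induce a connected subgraph of $D(P)$. The graph of a polytope is connected, so it is enough to find a witness for each edge $pq$ of $\conv P$. Let $m$ be its midpoint. By hypothesis the edge contains no third point of $P$. Hence there is a vector $v\perp(p-q)$ with $\langle x-m,v\rangle<0$ for all $x\in P\setminus\{p,q\}$. The point $o=m+tv$ is equidistant from $p$ and $q$, and for each such $x$,
\[
\|x-o\|^2-\|p-o\|^2=\|x-m\|^2-\|p-m\|^2-2t\langle x-m,v\rangle .
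\]
For large $t$ all these numbers are positive, and $o$ is the center of a witness.
\end{proof}

Three collinear points show that (i) is tight and that the hypothesis in (ii) cannot be dropped.

\begin{corollary}
For every finite nonempty $P\subset\mathbb R^d$, the graph $D(P)$ has a matching that misses at most one point. In particular, it has a perfect matching if $|P|$ is even.
\end{corollary}

\begin{proof}
The Tutte--Berge formula \cite{Ber} says that a maximum matching of a graph $G$ misses exactly $\max_{S\subseteq V(G)}\bigl(\operatorname{odd}(G-S)-|S|\bigr)$ vertices, where $\operatorname{odd}$ counts components of odd order. For $G=D(P)$ this is at most $1$ by Theorem~\ref{thm:high}(i).
\end{proof}

\begin{corollary}
Let $G$ be the graph of a convex polytope, of any dimension, whose vertices lie on a sphere. Then $c(G-S)\le|S|$ for every nonempty set $S$ of vertices.
\end{corollary}

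\begin{proof}
We may assume that the polytope has dimension $d+1\ge2$ and lies in $\mathbb R^{d+1}$. Pick $z\in S$. Project the other vertices stereographically from $z$ to a set $P\subset\mathbb R^d$, and identify each with its image. A witness for $p,q$ is the image of a closed spherical cap that has $p$ and $q$ on its boundary and contains no other vertex. The hyperplane that cuts off this cap passes through $p$ and $q$ and has all other vertices strictly on one side. So $pq$ is an edge of the polytope. Thus $D(P)$ is a spanning subgraph of $G-z$, and Theorem~\ref{thm:high}(i) gives
\[
c(G-S)\ \le\ c\bigl(D(P)-(S\setminus\{z\})\bigr)\ \le\ (|S|-1)+1.\qedhere
\]
\end{proof}

\section{Relation to earlier ideas}\label{sec:credit}

In the plane, $2\pi\Pr[p\to q]$ is the angle under which $p$ sees the Voronoi edge dual to $pq$. Part (b) of the Lemma is a version of the reflection argument of Steinitz \cite{Ste}, which Gr\"unbaum and Jucovi\v{c} \cite{GJ} carried out with solid angles; see \cite[Sections~1--2]{PZ}. That argument handles components consisting of a single vertex. For larger components in the plane, \eqref{eq:cut} is a non-strict form of Rivin's cut inequalities \cite{Riv96,Riv03}.

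Measuring angles by a random height function is familiar from Banchoff's work \cite{Ban}. For a fixed direction, the arrows correspond to the site events of Fortune's sweep \cite{For}. They form a spanning tree, and a link between random spanning trees and toughness appears in work of Fiedler and of Devriendt \cite{Dev}. Their criterion requires all expected degrees to be below $2$, whereas here every interior point has expected degree exactly $2$.

The step added here is to measure the angles at all vertices with one common random direction. The inequality for a whole component then follows by looking at its highest point, whatever the shape of the component and whatever the dimension.

\end{document}
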